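\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Mod}[1]{\mathrm{Mod}({#1})}
\newcommand{\grp}[1]{\langle{#1}\rangle}
\newcommand{\dis}[2]{\mathrm{d}_{{#1}}({#2})}
\newcommand{\Wd}{\operatorname{wd}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\QED}{\hfill$\Box$\medskip}

\title[Polynomially short independent words]{Polynomially short independent words in subgroups of the mapping~class~group}
\author{Claude}
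\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be an orientable surface with Euler characteristic $-\xi<0$. We prove that any finite subset of $\Mod{S}$ generating a group which is not virtually abelian yields free generators of a rank-two free group as words of length polynomial in $\xi$. When $S$ has a puncture the length is $\xi^{1+o(1)}$, and we show that this exponent is optimal. For closed surfaces the length is at most $\xi^{3+o(1)}$. Polynomial bounds on growth rates and on the spectral gap of simple random walks follow.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Given a finite generating set $A$ of a group $G$, write $B(r)$ for the set of elements of $A$-length at most $r$. Put
\[ h(G,A)=\lim_{r\to\infty}\frac{\log|B(r)|}{r},\qquad h(G)=\inf_A h(G,A). \]
Two elements are \emph{independent} if they freely generate a free group. An independent pair in $B(w)$ forces $h(G,A)\geq(\log 3)/w$.

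Let $S$ be a connected orientable surface of genus $g$ with $p$ punctures, boundary components being treated as punctures. We measure its complexity by $\xi=\xi(S)=2g+p-2$, and assume $\xi>0$. Mangahas \cite{M1} proved that there is a number $w$, depending only on $S$, such that $B(w)$ contains an independent pair whenever $A\subset\Mod{S}$ generates a group that is not virtually abelian. This parallels Breuillard's theorem for linear groups \cite{Br}. Let $w(S)$ be the least such number. Mangahas also showed that $w(S)$ is unbounded as $S$ varies, and our subject is its size.

The bound in \cite{M1} is a product of two large factors. One is the index of the subgroup acting trivially on mod $3$ homology, which is superexponential in $\xi$. The other is a power supplied by Fujiwara \cite{F} through acylindricity of the curve complex, for which Webb's effective bounds \cite{We} are exponential. The theorem has since been extended to hierarchically hyperbolic groups \cite{ANS} and to product set growth \cite{Kerr,WY}, but to our knowledge no subexponential bound on $w(S)$ was known. We obtain a polynomial one. Call a subgroup \emph{reducible} if it preserves a nonempty multicurve, and \emph{irreducible} otherwise.

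\begin{thm}\label{short}
For each $\eps>0$ there is a constant $C_\eps$, independent of $S$, with the following property. Suppose $G<\Mod{S}$ is generated by a finite set $A$ and is not virtually abelian. Then some independent pair has $A$-length at most $w$, and $h(G)\geq(\log3)/w$, where one may take
\begin{itemize}
\item[(i)] $w=C_\eps\,\xi^{1+\eps}$ if $S$ has a puncture, or $G$ is reducible, or $G$ lies in the Torelli group;
\item[(ii)] $w=C\xi^{2}$, with $C$ absolute, if $G$ is torsion-free;
\item[(iii)] $w=C_\eps\,\xi^{3+\eps}$ in all cases.
\end{itemize}
\end{thm}

For word length, the exponent $1$ in (i) cannot be lowered.

\begin{thm}\label{slow}
Every surface satisfies $w(S)\geq\xi/400-1$, and reducible subgroups witness this. In particular $w(S)=\xi^{1+o(1)}$ as $S$ ranges over surfaces with at least one puncture.
\end{thm}

For closed surfaces we do not determine the exponent; it lies between $1$ and $3$. By way of comparison, Sauer and Schesler \cite{SS} show that the minimal growth rates of $\mathrm{Aut}(F_n)$ and $GL_n(\Z)$ decay at least polynomially when $n$ runs over powers of $2$.

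Theorem \ref{short} also bounds the spectral radius $\rho$ of simple random walks. The estimate for $1-\rho$ in \cite{M1} is exponentially small in $w$, whereas the following is polynomial in all parameters.

\begin{cor}\label{walk}
With $A$ symmetric and $w$ as in Theorem \ref{short}, simple random walk on $G$ satisfies $1-\rho\geq(1-\sqrt3/2)/(|A|w^2)$.
\end{cor}

In place of a congruence subgroup we use single elements, which we call \emph{anchored}. Roughly, these fix a prong or a subsurface. The proof has three parts.
\begin{itemize}
\item[(a)] In an irreducible group, an anchored element and a short conjugate of it have independent powers, with exponent linear in $\xi$.
\item[(b)] On a punctured surface, some word of length $\xi^{o(1)}$ is anchored.
\item[(c)] On a closed surface, some word of length $\xi^{1+o(1)}$ has infinite order.
\end{itemize}

Tsai \cite{T} observed that a fixed prong makes a Markov partition mix in linear time, and this underlies the estimates of translation length in \cite{GT,BS}. The reducible case of (a) combines it with the ping-pong argument of \cite{M1}. The pseudo-Anosov case needs a substitute for acylindricity, Lemma \ref{overlap}. This is a periodicity argument in the spirit of Agol's splitting sequences \cite{Ag}, carried out with the bicorn curves of \cite{PS}. Part (b) adapts H\"older's argument for free actions on the line. Part (c) is a quantitative Burnside--Schur theorem; see \cite{Wh} for a uniform bound for linear groups. Both (b) and (c) rely on the finitary Gromov theorem of Shalom and Tao \cite{ST}.

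\section{Preliminaries}

\noindent The letter $C$ denotes a positive absolute constant whose value may change from line to line. Curves are simple, closed, essential and nonperipheral.

\subsection{Anchored mapping classes.}

We use three standard facts \cite{BLM,I,FM}. Virtually solvable subgroups of $\Mod{S}$ are virtually abelian. The stabilizer of either invariant lamination of a pseudo-Anosov is virtually cyclic. Finite subgroups have order at most $42\xi$.

Cut $S$ along the canonical reduction system of a mapping class $f$, and regard the resulting \emph{components} as punctured surfaces. The first return of $f$ to a component $Z$ is periodic or pseudo-Anosov. In the latter case, the Euler--Poincar\'e formula shows that at most $6\xi(Z)$ horizontal separatrices issue from singularities and punctures.

Call $f$ \emph{anchored} if $f\neq1$ and $f$ preserves a component on which it induces either the identity or a pseudo-Anosov fixing a separatrix. The separatrix may issue from a singularity, a puncture, or a regular fixed point. Anchored elements have infinite order.

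\begin{lmm}[Anchoring]\label{anchor}
\emph{(a)} If $f$ has infinite order, then $f^k$ is anchored for some $1\leq k\leq42\xi$.

\emph{(b)} If $S$ is closed and $f\neq1$ has trace greater than $2$ on $H_1(S;\Q)$, then $f$ is anchored.
\end{lmm}

\noindent\textbf{Proof.} (a) A component $Z$ of period $j$ has $j\xi(Z)\leq\xi$. Some power of $f^j$, with exponent at most $42\xi(Z)$, is the identity on $Z$ or fixes a separatrix in $Z$.

(b) The Lefschetz number of $f$ is negative. It is the sum of the Lefschetz numbers of the invariant components and invariant reducing annuli. An annulus contributes $0$ or $2$, and a nontrivial periodic map contributes its number of fixed points. A pseudo-Anosov contributes $1-k$ or $1$ at an interior fixed point, and $-k$ or $0$ at a fixed puncture, according as the $k$ horizontal separatrices there are fixed or rotated. So some component is as required.\QED

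Suppose $f$ fixes a puncture $P$ of a component $Z$. Thus $P$ is a puncture of $S$ or one side of a reducing curve. Then $f|_Z$ turns about $P$ by a fraction $\rot_P(f)\in\Q/\Z$ of a full turn, with denominator at most $42\xi$. If this fraction is zero and $f\neq1$, then $f$ is anchored. The annular cover of $S$ corresponding to $P$ has a circle at infinity on the side of $Z$. Following a periodic orbit of rays out of $P$ shows that $f$ acts on this circle with rotation number $\pm\rot_P(f)$.

\subsection{Flat geometry of an anchored pseudo-Anosov.}\label{flat}

Let $f\in\Mod{S}$ be pseudo-Anosov and fix a separatrix at a point $x_0$. Give $S$ the flat metric in which $f$ stretches horizontally by the dilatation $\lambda$. Let $\Sigma$ consist of the singularities and punctures, and let $\mu^+,\mu^-$ be the measured laminations of the horizontal and vertical foliations. A straight segment has a width $\Wd$ and a height $\Ht$. For a measured lamination $\alpha$, put $\Wd(\alpha)=i(\alpha,\mu^-)$ and $\Ht(\alpha)=i(\alpha,\mu^+)$.

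We recall some facts about flat geodesics \cite{R,DLR,MT}. A curve has a geodesic representative which is a chain of saddle connections, and their widths and heights sum to those of the curve. Likewise a path between points of $\Sigma$ tightens to such a chain, with no increase in width or height. The geodesics of two curves can be perturbed to simple curves in minimal position, keeping the transverse crossings outside $\Sigma$ and creating new crossings only near $\Sigma$. In particular, the geodesic of a curve does not cross itself outside $\Sigma$.

Set
\[ m=50\xi,\qquad \Lambda=\lambda^m,\qquad T=\log_\Lambda(\Wd/\Ht). \]
Thus $T$ is defined on segments and on laminations, and $T(f\alpha)=T(\alpha)+2/m$. We write $x\asymp y$ if $\Lambda^{-C}\leq x/y\leq\Lambda^C$.

\begin{lmm}[Mixing]\label{mixing}
We have $\Lambda\geq2$, and the metric can be scaled so that:
\begin{itemize}
\item[(a)] every saddle connection $\sigma$ has $\Wd(\sigma)\Ht(\sigma)\geq\Lambda^{-3}$;
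\item[(b)] a horizontal segment of length $a$ meets a vertical segment of length $b$ whenever $ab\geq\Lambda^6$.
\end{itemize}
\end{lmm}

\noindent\textbf{Proof.} We use the usual Markov partition \cite{CB,T}. On every vertical separatrix from $\Sigma\cup\{x_0\}$, take an initial segment of the same small generic length. Follow each horizontal separatrix from $\Sigma\cup\{x_0\}$ until it meets one of these segments. Then prolong the vertical segments until they meet the horizontal ones. The vertical part of this graph is mapped into itself by $f$, and the horizontal part by $f^{-1}$. The complementary regions are rectangles. There are at most $6\xi+2$ horizontal separatrices, and six corners for each, so the number $n$ of rectangles is at most $12\xi$.

The transition matrix is irreducible. It has a positive diagonal entry, coming from a rectangle with a corner at $x_0$. Since $m\geq2n$, its $m$th power is therefore positive. So $\Lambda$ times the width of any one rectangle is at least the sum of all the widths, and similarly for heights. Hence $\Lambda\geq n\geq2$, and we may scale so that all widths and heights lie in $[\Lambda^{-1},1]$.

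A saddle connection $\sigma$ starts at a corner of a rectangle and must reach a far side. So its width or its height is at least $\Lambda^{-1}$. Apply this to the translate $f^k\sigma$ whose width lies in $[\lambda^{-1}\Lambda^{-1},\Lambda^{-1})$ to get (a).

For (b), apply a power of $f$ to arrange $a\geq3\Lambda$ and $b\geq3$. The vertical segment then crosses some rectangle. The image of the horizontal segment under $f^{-m}$ crosses some rectangle, so the segment itself crosses all of them.\QED

Multiplying $\mu^+$ and $\mu^-$ by reciprocal factors adds a constant to $T$ and preserves (a) and (b). We call this \emph{rescaling}. Everything below in this subsection survives it.

From now on a \emph{rectangle} is a locally isometric image, missing $\Sigma$, of a closed Euclidean rectangle with horizontal and vertical sides. Statements about rectangles also hold with the two directions exchanged.

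\begin{lmm}[Thin rectangles]\label{thin}
Let $\sigma$ be a straight segment missing $\Sigma$.
\begin{itemize}
\item[(a)] If $\sigma$ is horizontal, it lies in an embedded rectangle of the same width and of area $\Lambda^{-4}$.
\item[(b)] If $\Wd(\sigma)\Ht(\sigma)\leq\Lambda^{-4}$, then the first or last third of $\sigma$ is the diagonal of a rectangle.
\item[(c)] Let $R$ be a rectangle of height $b$ and area at most $1$. If $\Wd(\sigma)\geq\Lambda^{11}/b$ and $\Ht(\sigma)/\Wd(\sigma)\leq\Lambda^{-26}b^2$, then $\sigma$ crosses $R$ from one vertical side to the other.
\end{itemize}
\end{lmm}

\noindent\textbf{Proof.} (a) Slide $\sigma$ up and down until it meets $\Sigma$. The two obstructions are joined by a saddle connection, so the area swept out is at least $\Lambda^{-3}$. Take a rectangle of area $\Lambda^{-4}$ inside. An overlap of this rectangle with itself by a half-turn would have a point of $\Sigma$ at its center. An overlap by a translation would give a closed geodesic, and hence a parallel saddle connection, violating Lemma \ref{mixing}(a).

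(b) Otherwise each of these thirds lies within vertical distance $\Ht(\sigma)/3$ of $\Sigma$. We obtain a path between points of $\Sigma$, of width at most $\Wd(\sigma)$ and height at most $\frac53\Ht(\sigma)$. The path is essential, because a geodesic triangle cannot have two vertical sides. Tightening it violates Lemma \ref{mixing}(a).

(c) We may assume $\Wd(\sigma)=\Lambda^{11}/b$. By (b), a third of $\sigma$ is the diagonal of a rectangle $R'$. The height of $R'$ is at most $b/3$, and its width is at least three times that of $R$. By Lemma \ref{mixing}(b), the middle third of the horizontal midline of $R'$ meets the middle third of the vertical midline of $R$. So $R'$ crosses $R$.\QED

\begin{prp}[Intersection estimate]\label{estimate}
There is an absolute constant $C_0\geq1$ such that, for measured laminations $\alpha,\beta$ on which $T$ is finite,
\begin{align*}
i(\alpha,\beta)&\leq\Lambda^{C_0}\Wd(\alpha)\Ht(\beta)&&\text{if }T(\alpha)\geq T(\beta),\\
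i(\alpha,\beta)&\geq\Lambda^{-C_0}\Wd(\alpha)\Ht(\beta)&&\text{if }T(\alpha)\geq T(\beta)+C_0.
\end{align*}
Moreover, $|T(\sigma)-T(\gamma)|\leq C_0$ for each saddle connection $\sigma$ in the geodesic of a curve $\gamma$.
\end{prp}

\noindent\textbf{Proof.} By homogeneity and continuity, and at the cost of enlarging $C_0$, it suffices to treat curves.

For the upper bound, rescale so that $T(\alpha)\geq0\geq T(\beta)$. The two geodesics then have lengths at most $2\Wd(\alpha)$ and $2\Ht(\beta)$. Saddle connections have length at least $\Lambda^{-2}$. So balls of radius $\Lambda^{-2}/10$ embed in Euclidean cones of angle at least $\pi$, and in such a cone two straight segments cross at most twice. Cut the geodesics into at most $\Lambda^C\Wd(\alpha)$ and $\Lambda^C\Ht(\beta)$ straight pieces, each of length at most $\Lambda^{-2}/10$. A pair of pieces contributes at most two intersections, and so does a pair of passages through $\Sigma$.

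For the lower bound, let $\sigma,\sigma'$ be saddle connections with $\Delta=T(\sigma)-T(\sigma')$ larger than a suitable absolute constant. Rescale so that $T(\sigma)=-T(\sigma')=\Delta/2$. By Lemma \ref{mixing}(a), both $\Wd(\sigma)$ and $\Ht(\sigma')$ are at least $\Lambda^{\Delta/4-3/2}$. By Lemma \ref{thin}(b), each piece of $\sigma'$ of height $3$ contains the diagonal of a rectangle of height $1$ and area at most $1$. By Lemma \ref{thin}(c), each piece of $\sigma$ of width $\Lambda^{11}$ crosses that rectangle. So $\sigma$ and $\sigma'$ cross at least $\Lambda^{-C}\Wd(\sigma)\Ht(\sigma')$ times.

The saddle connections of one curve do not cross, so their values of $T$ differ by at most $C$. This proves the last assertion. Summing over the saddle connections of $\alpha$ and $\beta$ now gives the lower bound.\QED

\subsection{Projections, ping-pong and growth.}

A \emph{domain} is an essential annulus, or a connected essential subsurface other than a pair of pants. For a domain $Y$, let $\dis{Y}{\cdot,\cdot}$ be the diameter of the union of subsurface projections to $Y$ \cite{MM}. The projection of a multicurve has diameter at most $2$. We need Behrstock's inequality \cite{Be} with Leininger's constants; the version including annuli is in \cite{M2}.

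\begin{lmm}[Behrstock]\label{behrstock}
Suppose $Y,Z$ are domains whose boundaries intersect, and $\gamma$ projects to both. If $\dis{Y}{\gamma,\del Z}\geq10$, then $\dis{Z}{\gamma,\del Y}\leq4$.
\end{lmm}

Independence will come from the ping-pong lemma: $x$ and $y$ are independent if there are disjoint nonempty sets $X,X'$ such that $x^jX'\subset X$ and $y^jX\subset X'$ for all $j\neq0$.

Shalom and Tao \cite{ST} proved that a group is virtually nilpotent if $|B(r)|\leq r^d$ for a single $r\geq\exp\exp(Cd^C)$. For our groups this reads as follows.

\begin{thm}[Shalom--Tao]\label{gromov}
For all $\eps,k>0$ there is $C_{\eps,k}$ such that, if $A\subset\Mod{S}$ generates a group which is not virtually abelian, then $|B(s)|>N^k$ whenever $N\geq1$ and $s\geq C_{\eps,k}N^\eps$.
\end{thm}

\section{Anchored elements, short words}

\noindent We derive Theorem \ref{short} from two statements. In both, $G=\grp{A}<\Mod{S}$ is not virtually abelian.

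\begin{lmm}[Main lemma]\label{main}
Suppose $G$ is irreducible and $f\in G$ is anchored. Then there is $u\in B(3\xi)$ such that $f^k$ and $uf^ku^{-1}$ are independent for all $k\geq C\xi$.
\end{lmm}

\begin{prp}[Short elements]\label{elements}
For each $\eps>0$ there is $C_\eps$ such that:
\begin{itemize}
\item[(a)] if $S$ has a puncture, then $B(C_\eps\xi^\eps)$ contains an anchored element;
\item[(b)] if $S$ is closed, then $B(C_\eps\xi^{1+\eps})$ contains an element of infinite order.
\end{itemize}
\end{prp}

\noindent\textbf{Proof of Theorem \ref{short}.} Suppose first that $G$ is irreducible. By the main lemma, an anchored element of length $\ell$ gives an independent pair of length at most $C\xi\ell$. If $S$ has a puncture, Proposition \ref{elements}(a) gives $\ell\leq C_\eps\xi^\eps$. If $S$ is closed and $G$ lies in the Torelli group, Lemma \ref{anchor}(b) gives $\ell=1$. If $G$ is torsion-free, Lemma \ref{anchor}(a) gives $\ell\leq42\xi$. In the remaining case, Proposition \ref{elements}(b) and Lemma \ref{anchor}(a) give $\ell\leq42C_\eps\xi^{2+\eps}$.

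Now suppose $G$ is reducible, and cut $S$ along a maximal $G$-invariant multicurve. For each piece $Y$, let $H_Y<\Mod{Y}$ be the image of the stabilizer of $Y$. Maximality makes $H_Y$ irreducible. If every $H_Y$ were virtually abelian, then $G$ would be virtually solvable, and so virtually abelian. Choose $Y$ for which $H_Y$ is not.

If the orbit of $Y$ has $j$ pieces, then $j\xi(Y)\leq\xi$, and Schreier's generators for the stabilizer have length less than $2j$. Since $Y$ has a puncture, the first paragraph gives an independent pair in $H_Y$ of length at most $C_\eps\xi(Y)^{1+\eps}$ in these generators. The same words are independent in $G$, and their $A$-length is at most $2C_\eps\xi^{1+\eps}$. This proves (i) for reducible groups, and with it (ii) and (iii).\QED

Proposition \ref{elements} is proved in Section \ref{finding}. The main lemma splits into two cases, and we begin with pseudo-Anosovs.

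Let $f$ be an anchored pseudo-Anosov on $S$, and let $f'$ be a conjugate of $f$ such that $\grp{f,f'}$ is not virtually cyclic. Section \ref{flat} applies to both maps, with the same $m$ and $\Lambda$. Write $\nu^\pm$ for the laminations of $f'$, and $T'$ for its version of $T$. The four laminations are distinct, so any two have positive intersection number. The quantity
\[ D=\log_\Lambda\frac{i(\mu^+,\nu^-)\,i(\mu^-,\nu^+)}{i(\mu^+,\nu^+)\,i(\mu^-,\nu^-)}=T(\nu^+)-T(\nu^-)=T'(\mu^+)-T'(\mu^-) \]
measures the overlap of the two axes. Inverting $f'$ if necessary, assume $D\geq0$. Rescale both metrics so that
\[ T(\nu^\pm)=T'(\mu^\pm)=\pm D/2. \]
These equations imply $i(\mu^+,\nu^-)=i(\mu^-,\nu^+)$.

Estimate $i(\gamma,\nu^+)$ and $i(\gamma,\nu^-)$ by Proposition \ref{estimate} and take the ratio. For every curve $\gamma$, this gives
\begin{align}
|T(\gamma)|\geq D/2+C_0\ &\Longrightarrow\ |T'(\gamma)|\leq D/2+2C_0,\label{outside}\\
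|T(\gamma)|\leq D/2-C_0\ &\Longrightarrow\ |T'(\gamma)-T(\gamma)|\leq2C_0.\label{inside}
\end{align}
The same holds with $T$ and $T'$ exchanged.

\begin{lmm}[Short overlap]\label{overlap}
The number $D$ is bounded above by an absolute constant.
\end{lmm}

\noindent\textbf{Proof.} A \emph{bicorn} of two transverse geodesic laminations is a curve represented by an embedded loop consisting of one arc from each. Let $\K$ be the set of bicorns of $\mu^+,\mu^-$, and $\K'$ that of $\nu^+,\nu^-$. In the flat metric of $f$, an element of $\K$ is formed by a horizontal and a vertical segment, which we may take in nonsingular leaves. We will show that $\K$ and $\K'$ agree along the overlap. If the overlap is long, counting bicorns then forces $f$ and $f'$ to have a common power.

\medskip\noindent\emph{Step 1: bicorns are short.} First, $\K$ is nonempty. Let $x_1$ be an endpoint of a generic vertical segment $J$. Let $x_2$ and $x_3$ be the previous and next points of $J$ on the horizontal leaf through $x_1$. Any two of these three points are the corners of an embedded loop. At some two of them the leaf crosses $J$ in the same direction, so their loop turns left once and right once. By Gauss--Bonnet, it does not bound a disk with at most one puncture.

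Suppose $\gamma\in\K$ has a horizontal side of length $a$ and a vertical side of length $b$. The sides have disjoint interiors, so Lemma \ref{mixing} gives
\[ \Lambda^{-3}\leq\Wd(\gamma)\Ht(\gamma)\leq ab\leq\Lambda^8. \]
Hence $a\asymp\Wd(\gamma)\asymp\Lambda^{T(\gamma)/2}$ and $b\asymp\Ht(\gamma)\asymp\Lambda^{-T(\gamma)/2}$. Only finitely many bicorns therefore have $T$ in a given bounded interval. So $f$ has a finite number $V\geq1$ of orbits in $\K$. By conjugacy, $f'$ has $V$ orbits in $\K'$.

Proposition \ref{estimate} now provides absolute constants $k$ and $C_1$ such that, for $\gamma,\delta\in\K$,
\begin{equation}\label{far}
|T(\gamma)-T(\delta)|\geq C_1\ \Longrightarrow\ i(\gamma,\delta)>\Lambda^k\ \Longrightarrow\ |T(\gamma)-T(\delta)|>4C_0.
\end{equation}
The same holds for $\K'$ and $T'$.

\medskip\noindent\emph{Step 2: there is an absolute $C_2$ such that every $\gamma\in\K$ with $|T(\gamma)|\leq D/2-C_2$ lies in $\K'$, and symmetrically.} Prolong each side of $\gamma$ by its own length at both ends. By Lemma \ref{thin}(a), the prolonged sides lie in embedded rectangles $R_h$ and $R_v$ of area $\Lambda^{-4}$. The height of $R_h$ is at most $b/6$, and the width of $R_v$ is at most $a/6$. So the two rectangles cross each other fully at both corners of $\gamma$.

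Their portions between the corners meet nowhere else. Indeed, another meeting would also be a full crossing, and would give a third common point of the sides of $\gamma$. Consequently, any two straight segments that cross $R_h$ and $R_v$ lengthwise contain arcs forming an embedded loop isotopic to $\gamma$.

The laminations $\nu^\pm$ are minimal and uniquely ergodic. So there are curves $\alpha_n\to\nu^+$ and $\beta_n\to\nu^-$, converging both projectively and in the Hausdorff topology of a hyperbolic metric \cite{CEG}. For large $n$, each saddle connection $\sigma$ of $\alpha_n$ has $T(\sigma)\geq D/2-C_0-1$, by Proposition \ref{estimate}. It also has $\Wd(\sigma)\geq\Lambda^{(T(\sigma)-3)/2}$. The height of $R_h$ is $\asymp\Lambda^{-T(\gamma)/2}$. So if $C_2$ is large, Lemma \ref{thin}(c) shows that $\alpha_n$ crosses $R_h$ lengthwise. Likewise $\beta_n$ crosses $R_v$. Thus $\gamma$ is a bicorn of $\alpha_n$ and $\beta_n$ in minimal position, and hence of their hyperbolic geodesics.

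It remains to pass to the limit. Fix a lift of $R_h$ to the universal cover, and the lifts of $R_v$ that cross it at the two corners. The lift of $\alpha_n$ through the first rectangle crosses two fixed nonsingular vertical leaves, so it ranges over a compact set of hyperbolic geodesics. The same goes for the two lifts of $\beta_n$. Along a subsequence these converge to leaves of $\nu^+$ and $\nu^-$. The limits still cross, since $\nu^+$ and $\nu^-$ share no endpoint at infinity.

So the loops converge to a loop in the class of $\gamma$, made of one arc of $\nu^+$ and one of $\nu^-$. This loop is embedded. An interior crossing would persist for large $n$, and an arc returning to one of its own endpoints would lie in a closed leaf. Thus $\gamma\in\K'$.

\medskip\noindent\emph{Step 3: counting.} Fix an absolute constant $E$ much larger than $C_0$ and $C_1$. Suppose, for a contradiction, that $D/2\geq E+C_0+C_2$. Let
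\[ W=\{\gamma\in\K:|T(\gamma)|\leq E\}. \]
By Step 2 and \eqref{inside}, this finite set lies in $\K'$ and contains every $\gamma\in\K'$ with $|T'(\gamma)|\leq E-2C_0$. Moreover $|T-T'|\leq2C_0$ on $W$. For $\gamma\in W$ define
\[ \eta(\gamma)=\#\{\delta\in W: T(\delta)<T(\gamma),\ i(\gamma,\delta)>\Lambda^k\}. \]
By \eqref{far}, replacing $T$ with $T'$ in this formula does not change $\eta$. We claim that
\begin{equation}\label{shift}
\eta(f^j\gamma)=\eta(\gamma)+jV=\eta(f'^j\gamma)\qquad\text{if }|T(\gamma)|\leq E/2\text{ and }|j|\leq m.
\end{equation}

To see this, put $\mathcal B(\gamma)=\{\delta\in\K:T(\delta)<T(\gamma),\ i(\gamma,\delta)>\Lambda^k\}$. Then $\mathcal B(f^j\gamma)=f^j\mathcal B(\gamma)$. By \eqref{far}, the sets $\mathcal B(\gamma)$ and $\mathcal B(f^j\gamma)$ agree outside $W$, where each consists of the bicorns with $T<0$. Identify each orbit of $f$ in $\K$ with $\Z$. In each orbit, $\mathcal B(\gamma)$ contains all sufficiently negative integers and no sufficiently positive ones, so shifting it by $j$ gives a net gain of $j$ elements. This proves the first equality. The same argument with $\K'$ and $T'$ proves the second.

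Also by \eqref{far}, if $\gamma,\gamma'\in W$ and $T(\gamma')\geq T(\gamma)+C_1$, then $\eta(\gamma')>\eta(\gamma)$. So $T$ varies by less than $C_1$ on each level set of $\eta$.

Choose $\gamma_-,\gamma_+\in\K$ with $\pm T(\gamma_\pm)\in[C_0,C_0+2]$. By Proposition \ref{estimate}, every curve intersects one of them, so they fill $S$. By \eqref{shift}, each of the elements
\[ u_j=f^{-j}f'^j,\qquad 0\leq j\leq m, \]
permutes the finite level set of $\eta$ containing $\gamma_-$, and also the one containing $\gamma_+$. The stabilizer of a filling pair is finite, so the $u_j$ generate a finite group. Its order is at most $42\xi<m$. Hence $u_i=u_j$ for some $i<j$, which says that $f^{j-i}=f'^{j-i}$. This is impossible, since $f$ and $f'$ have different laminations.\QED

\begin{prp}[Pseudo-Anosovs]\label{pa}
For $f$ and $f'$ as above, $f^k$ and $f'^k$ are independent whenever $k\geq C\xi$.
\end{prp}

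\noindent\textbf{Proof.} Put $K=D/2+3C_0$, which is bounded by Lemma \ref{overlap}. Consider the sets of curves
\[ X=\{\gamma:|T(\gamma)|\geq K\},\qquad X'=\{\gamma:|T'(\gamma)|\geq K\}. \]
They are nonempty, and they are disjoint by \eqref{outside}. If $k\geq Km$, then every nonzero power of $f^k$ changes $T$ by at least $2K$. So it sends the complement of $X$ into $X$. The same holds for $f'^k$ and $X'$, and ping-pong applies.\QED

\begin{prp}[Reducible elements]\label{red}
Suppose $f$ is anchored and is not pseudo-Anosov. Then $f$ preserves a proper domain $Y$ with the following property. Whenever $\del Y$ intersects $u\,\del Y$, the elements $f^k$ and $uf^ku^{-1}$ are independent for all $k\geq C\xi$.
\end{prp}

\noindent\textbf{Proof.} We first find a domain $Y$ such that
\begin{equation}\label{translate}
\dis{Y}{\gamma,f^k\gamma}\geq\frac{|k|}{C\xi}-C
\end{equation}
for every curve $\gamma$ projecting to $Y$.

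Suppose some component $Y$ carries a pseudo-Anosov with a fixed separatrix. Apply Section \ref{flat} to $Y$. Adjacent vertices of its curve complex intersect at most twice, and every curve has $\Wd\cdot\Ht\geq\Lambda^{-3}$. So by Proposition \ref{estimate}, $T$ changes by at most $C$ along an edge. Since $f^k$ adds $2k/m$ to $T$, we get \eqref{translate}, as in \cite{GT,BS}.

Otherwise $f$ is the identity on some component. Let $Y$ be the annulus about one of its boundary curves, and let $P$ be the other side of that curve. Lift $f$ to the universal cover of the compactified annular cover, and let $\theta$ be the difference of its translation numbers on the two boundary lines. Then $\dis{Y}{\gamma,f^k\gamma}\geq|k\theta|-C$, and $\theta\equiv\pm\rot_P(f)$ modulo $1$. If $\rot_P(f)\neq0$, then $|\theta|\geq1/(42\xi)$. If $\rot_P(f)=0$, then $f$ is the identity on both sides of the curve. As the curve belongs to the canonical reduction system, $f$ twists about it, and $|\theta|\geq1$. This proves \eqref{translate}.

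Now we play ping-pong as in \cite{M1}. Put $Z=uY$. Let $X$ be the set of curves projecting to $Y$ with $\dis{Y}{\gamma,\del Z}\geq10$, and define $X'$ by exchanging $Y$ and $Z$. A curve in $X'$ intersects $\del Y$, so it projects to $Y$, and Lemma \ref{behrstock} gives $\dis{Y}{\gamma,\del Z}\leq4$. Hence $X$ and $X'$ are disjoint. For $k\geq C\xi$, \eqref{translate} shows that nonzero powers of $f^k$ carry $X'$ into $X$. They also carry some component of $\del Z$ into $X$, so $X$ is nonempty. The symmetric statements hold for $uf^ku^{-1}$.\QED

\noindent\textbf{Proof of Main Lemma.} Suppose $f$ is pseudo-Anosov. Since $G$ is not virtually cyclic, some $u\in A$ fails to preserve its pair of laminations. Apply Proposition \ref{pa} with $f'=ufu^{-1}$.

Otherwise take $Y$ from Proposition \ref{red}, and put $r=3g-3+p\leq3\xi/2$. Suppose the translates of $\del Y$ by $B(r)$ were pairwise disjoint. Then $B(0)\del Y\subset\dots\subset B(r)\del Y$ would be nonempty multicurves, each with at most $r$ curves. Two consecutive ones would coincide, and $G$ would be reducible. So $\del Y$ intersects $u\,\del Y$ for some $u\in B(2r)$.\QED

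\noindent\textbf{Proof of Corollary \ref{walk}.} Let $x,y\in B(w)$ be independent. Let $\phi\in\ell^2(G)$ be a unit vector, and put $M=\max_{a\in A}\|a\phi-\phi\|$. Each of $x^{\pm1},y^{\pm1}$ moves $\phi$ by at most $wM$. The free group has spectral radius $\sqrt3/2$ \cite{Ke}, so $w^2M^2/2\geq1-\sqrt3/2$. The Markov operator $P$ of the walk therefore satisfies
\[ \langle(1-P)\phi,\phi\rangle=\frac1{2|A|}\sum_{a\in A}\|a\phi-\phi\|^2\geq\frac{1-\sqrt3/2}{|A|w^2}, \]
and $\rho$ is the top of its spectrum.\QED

\section{Finding short elements}\label{finding}

\noindent Here we prove Proposition \ref{elements}. In both parts we show that the conclusion can fail only if a ball has size polynomial in $\xi$, and then apply Theorem \ref{gromov}.

\begin{lmm}[Ordering at a puncture]\label{order}
Let $U$ be a set of more than $42\xi$ mapping classes, all fixing a puncture $P$ of $S$. Then some word of length at most four in $U$ is anchored.
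\end{lmm}

\noindent\textbf{Proof.} Suppose not. The stabilizer of $P$ acts on the circle at infinity $\R/\Z$ of the corresponding annular cover. A word of length at most four in $U$ is either trivial or has nonzero rotation number. So each of its lifts to $\R$ is the identity, lies strictly above the identity everywhere, or lies strictly below it everywhere.

Take $K>42\xi$ elements of $U$, and lift them so that their values at $0$ lie in $[0,1)$. We can number the lifts so that, pointwise,
\[ u_1<u_2<\dots<u_K<u_{K+1}:=u_1+1. \]
The maps $\phi_i=u_{i+1}u_i^{-1}$ lie above the identity. Any two of them are pointwise comparable, since $\phi_j^{-1}\phi_i$ has length four. Let $\phi$ be the least. Then $\phi^K\leq\phi_K\cdots\phi_1$, and this product is translation by $1$. So the translation number of $\phi$ lies in $(0,1/K]$. But it is a rational number with denominator at most $42\xi$.\QED

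\noindent\textbf{Proof of Proposition \ref{elements}(a).} We have $p\leq3\xi$. By Theorem \ref{gromov}, $|B(s)|>42\xi p$ for some $s\leq C_\eps\xi^\eps$. Then more than $42\xi$ elements of $B(s)$ send a given puncture $P$ to the same puncture. Multiplying by the inverse of one of them gives that many elements of $B(2s)$ fixing $P$. By Lemma \ref{order}, $B(8s)$ contains an anchored element.\QED

On a closed surface we use homology instead. The next lemma says that an integral representation which looks periodic on a large ball is nearly orthogonal on a smaller one. Its proof borrows the extremal condition for determinants from optimal design \cite{KW}, and the comparison of determinants across scales from \cite{Kl}. We also need Shitov's theorem \cite{Sh}: the algebra generated by a set of $d\times d$ matrices over a field is spanned by words of length at most $2d\log_2d+4d$. Write $\|\cdot\|$ for the Hilbert--Schmidt norm, and $x^{-t}$ for the inverse transpose.

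\begin{lmm}[Almost orthogonality]\label{orth}
Let $G=\grp{A}$ act linearly on $\Z^d$, where $d\geq2$, and let $s\geq1$ be an integer. Put
\[ r=\lceil2d\log_2d+4d\rceil,\qquad N=\lceil5d\log d\rceil. \]
Suppose every element of $B(2r+Ns)$ acts with finite order. Then there is a representation $\pi:G\to GL_d(\R)$ with the same character such that $\|\pi(x)-\pi(x)^{-t}\|\leq C$ for all $x\in B(s)$.
\end{lmm}

\noindent\textbf{Proof.} Let $W$ be a composition factor of $\Q^d$, of dimension $n$. It suffices to find a basis of $W\otimes\R$ in which $\|x-x^{-t}\|^2\leq Cn/d$ for all $x\in B(s)$, and then take the direct sum. For a matrix representation $\pi$, let $\mathcal Q_j(\pi)$ be the convex hull of the matrices $\pi(x)\pi(x)^t$ with $x\in B(j)$.

\medskip\noindent\emph{Step 1: in some basis of $W\otimes\R$, every $Q\in\mathcal Q_{Ns}$ has $\det Q\leq n^{5n}$.} The image of $G$ spans a simple subalgebra of $\mathrm{End}(W)$. As a left module it is $W^k$ for some $k\leq n$. By Shitov's theorem it has a basis $y_1,\dots,y_{kn}$ coming from $B(r)$. Let $L(x)$ be the matrix of left multiplication by $x$ in this basis.

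The matrix $H=(\tr y_iy_j)$ is integral and nonsingular. For $x\in B(Ns)$, the entries of $HL(x)$ are the traces of the periodic elements $y_ixy_j$, so they have absolute value at most $n$. Therefore every $Q\in\mathcal Q_{Ns}(L)$ satisfies
\[ \det Q\leq\det(HQH^t)\leq(kn^3)^{kn}\leq n^{4kn}. \]

After an orthogonal change of basis, $L$ is block upper triangular, with diagonal blocks $\pi_1,\dots,\pi_k$ equivalent to $W\otimes\R$. Let $E_j$ be the projection to the $j$th block. Take any $Q_j=\sum_xc_j(x)\pi_j(x)\pi_j(x)^t$ in $\mathcal Q_{Ns}(\pi_j)$, and put
\[ Y_j=\sum_xc_j(x)L(x)E_jL(x)^t. \]
This matrix is positive semidefinite and vanishes outside the first $j$ block rows and columns. Its $j$th diagonal block is $Q_j$. Taking Schur complements from the last block to the first gives $\det\sum_jY_j\geq\prod_j\det Q_j$.

On the other hand, $\frac1k\sum_jY_j$ is dominated by an element of $\mathcal Q_{Ns}(L)$. Thus $\prod_j\det Q_j\leq k^{kn}n^{4kn}\leq n^{5kn}$. Choosing each $Q_j$ to maximize the determinant, we see that one of the $\pi_j$ is as required.

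\medskip\noindent\emph{Step 2: choosing a scale.} In the basis of Step 1, let $M_j$ maximize the determinant on $\mathcal Q_{js}$. Since $M_0=I$, some $j<N$ has
\[ \log\det M_{j+1}-\log\det M_j\leq(5n\log n)/N\leq n/d. \]
Change basis so that $M_{j+1}$ becomes $I$, transforming each $Q$ as a symmetric tensor. For $x\in B(s)$, the matrix $M^x=xM_jx^t$ lies in the convex set on which $I$ maximizes the determinant. Differentiating along the segment from $I$ to $M^x$ gives $\tr M^x\leq n$. Since $\det x=\pm1$, we also have $\log\det M^x\geq-n/d$. So the eigenvalues $\tau$ of $M^x$ satisfy
\[ \sum_\tau(\tau-1-\log\tau)\leq n/d\leq1. \]
They therefore lie in $[1/C,C]$, and $\|M^x-I\|^2\leq Cn/d$.

The case $x=1$ gives the same bounds for $M_j$. It follows that the elements of $B(s)$ have operator norm at most $C$. Finally,
\[ x-x^{-t}=\bigl((M^x-I)+x(I-M_j)x^t\bigr)x^{-t}, \]
which gives the estimate.\QED

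The following bound on spherical codes is classical; we include Sidelnikov's moment argument \cite{Si}.

\begin{lmm}\label{code}
For each $c\geq1$ there is $k$ such that, if $n\geq2k$, any set of unit vectors in $\R^n$ with pairwise inner products at most $c/\sqrt n$ has at most $n^{k+1}$ elements.
\end{lmm}

\noindent\textbf{Proof.} Let the set have $K$ elements. Choose $v,v'$ from it independently and uniformly, and put $X=\sqrt n\,\langle v,v'\rangle$. Every moment of $X$ is nonnegative, being a multiple of the squared norm of a tensor $\mathbb E\,v^{\otimes j}$. Hence
\[ \mathbb E|X|^{2k+1}\leq2\,\mathbb E\max(X,0)^{2k+1}\leq2c^{2k+1}+2n^{k+1/2}/K. \]
Now pair $\mathbb E\,v^{\otimes2k}$ with the corresponding tensor of a standard Gaussian vector. Cauchy--Schwarz gives
\[ \mathbb EX^{2k}\geq\frac{(2k-1)!!\;n^k}{n(n+2)\cdots(n+2k-2)}\geq\frac{(2k-1)!!}{2^k}. \]
For $k$ large in terms of $c$, H\"older's inequality then gives $\mathbb E|X|^{2k+1}\geq4c^{2k+1}$. So $K\leq n^{k+1/2}$.\QED

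\noindent\textbf{Proof of Proposition \ref{elements}(b).} For bounded genus the claim holds because $\Mod{S}$ has a torsion-free subgroup of finite index. So assume that $d=2g$ is large. Let $\chi$ be the character of $G$ on $H_1(S;\Z)$. It satisfies $\chi(x^{-1})=\chi(x)$, and by Lemma \ref{anchor}(b), $\chi(x)\leq2$ for nontrivial periodic $x$.

Suppose every element of $B(2r+Ns)$ is periodic, with $r$ and $N$ as in Lemma \ref{orth}. Take $\pi$ from that lemma, and for $x\in B(s)$ put $x_\pm=\frac12(\pi(x)\pm\pi(x)^{-t})$. For the Hilbert--Schmidt inner product,
\[ \langle x_+,y_+\rangle-\langle x_-,y_-\rangle=\tfrac12\bigl(\chi(x^{-1}y)+\chi(y^{-1}x)\bigr)=\chi(x^{-1}y). \]
Since $\|x_-\|\leq C$, we get $\|x_+\|^2\geq d$, and $\langle x_+,y_+\rangle\leq C$ for distinct $x,y\in B(s)$. After normalization, the $x_+$ are distinct unit vectors in $\R^{d^2}$ with pairwise inner products at most $C/d$.

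Lemma \ref{code} now gives $|B(s)|\leq d^{C}$. By Theorem \ref{gromov}, this is false for some $s\leq C_\eps d^{\eps/2}$. For that $s$, the ball of radius $2r+Ns\leq Csd\log d$ contains an element of infinite order.\QED

\section{Groups without short independent words}

\noindent The examples for Theorem \ref{slow} agree with a metabelian lamplighter group on a ball of radius proportional to $\xi$.

\medskip

\noindent\textbf{Proof of Theorem \ref{slow}.} We may assume $\xi\geq400$. Put $n=\lfloor\xi/6\rfloor$ and $k=\lfloor n/2\rfloor$. Either $g\geq n$ or $p\geq3n$. So $S$ contains disjoint subsurfaces $Y_j$, indexed by $\Z/n\Z$, which are all one-holed tori or all thrice-punctured disks. Choose $t\in\Mod{S}$ with $tY_j=Y_{j+1}$, and choose intersecting curves $\alpha,\beta$ in $Y_0$. Let $a$ and $b$ be the Dehn twists about $\alpha$ and $t^k\beta$, and put $A=\{t,a,b\}$. The group $\grp{A}$ is reducible. It contains the twists about $\alpha$ and $\beta$, so it is not virtually abelian.

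A word of length $\ell$ in $A$ can be rewritten as a power of $t$ times a product of the conjugates $t^ja^{\pm1}t^{-j}$ and $t^jb^{\pm1}t^{-j}$ with $|j|\leq\ell$. If $2\ell<k$, these twists commute, because distinct twisting curves lie in distinct $Y_i$. So a word of length less than $k/2$ which is trivial in $\Z^2\wr\Z=\grp{a,b}_{\mathrm{ab}}\wr\grp{t}$ is trivial in $\grp{A}$.

Now let $x,y$ be words of length at most $w$, where $32w<k$. The word $[[x,y],[x^{-1},y]]$ has length at most $16w$, and it is trivial in the metabelian group $\Z^2\wr\Z$. It is therefore trivial in $\grp{A}$, so $x$ and $y$ are not independent. Hence $w(S)\geq k/32\geq\xi/400-1$. The last assertion of the theorem follows from Theorem \ref{short}(i).\QED

\begin{rmk}
We expect $w(S)$ to be comparable to $\xi$ for every surface, but we have not proved this. The main lemma is already linear, so the whole loss lies in finding an anchored element. On a closed surface we spend $\xi^{1+o(1)}$ to find an element of infinite order, and a further factor of $\xi$ to anchor it. An analogue of Lemma \ref{order} for closed surfaces, with any polynomial in place of $42\xi$, would give $w(S)=\xi^{1+o(1)}$ for all $S$. Our results also leave open the question at the end of \cite{M1}, whether subgroups acting trivially on mod $3$ homology admit a bound independent of the surface.
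\end{rmk}

\begin{thebibliography}{BLM}

\bibitem[ANS]{ANS} C. Abbott, T. Ng and D. Spriano, \emph{Hierarchically hyperbolic groups and uniform exponential growth}, with an appendix by R. Gupta and H. Petyt, arXiv:1909.00439.

\bibitem[Ag]{Ag} I. Agol, \emph{Ideal triangulations of pseudo-Anosov mapping tori}, Contemp. Math. 560 (2011).

\bibitem[BS]{BS} H. Baik and H. Shin, \emph{Minimal asymptotic translation lengths of Torelli groups and pure braid groups on the curve graph}, arXiv:1802.04507.

\bibitem[Be]{Be} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).

\bibitem[BLM]{BLM} J. Birman, A. Lubotzky and J. McCarthy, \emph{Abelian and solvable subgroups of the mapping class groups}, Duke Math. J. 50 (1983).

\bibitem[Br]{Br} E. Breuillard, \emph{A strong Tits alternative}, arXiv:0804.1395.

\bibitem[CEG]{CEG} R. Canary, D. Epstein and P. Green, \emph{Notes on notes of Thurston}, in London Math. Soc. Lecture Note Ser. 111, 1987.

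\bibitem[CB]{CB} A. Casson and S. Bleiler, \emph{Automorphisms of surfaces after Nielsen and Thurston}, Cambridge Univ. Press, 1988.

\bibitem[DLR]{DLR} M. Duchin, C. Leininger and K. Rafi, \emph{Length spectra and degeneration of flat metrics}, Invent. Math. 182 (2010).

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[F]{F} K. Fujiwara, \emph{Subgroups generated by two pseudo-Anosov elements in a mapping class group. I. Uniform exponential growth}, Adv. Stud. Pure Math. 52 (2008).

\bibitem[GT]{GT} V. Gadre and C.-Y. Tsai, \emph{Minimal pseudo-Anosov translation lengths on the complex of curves}, Geom. Topol. 15 (2011).

\bibitem[I]{I} N. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem[Ker]{Kerr} A. Kerr, \emph{Product set growth in virtual subgroups of mapping class groups}, Algebr. Geom. Topol. 25 (2025).

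\bibitem[Kes]{Ke} H. Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. 92 (1959).

\bibitem[KW]{KW} J. Kiefer and J. Wolfowitz, \emph{The equivalence of two extremum problems}, Canad. J. Math. 12 (1960).

\bibitem[Kl]{Kl} B. Kleiner, \emph{A new proof of Gromov's theorem on groups of polynomial growth}, J. Amer. Math. Soc. 23 (2010).

\bibitem[M1]{M1} J. Mangahas, \emph{Uniform uniform exponential growth of subgroups of the mapping class group}, Geom. Funct. Anal. 19 (2010); arXiv:0805.0133.

\bibitem[M2]{M2} J. Mangahas, \emph{A recipe for short-word pseudo-Anosovs}, Amer. J. Math. 135 (2013); arXiv:1008.2217.

\bibitem[MM]{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. 10 (2000).

\bibitem[MT]{MT} Y. Minsky and S. Taylor, \emph{Fibered faces, veering triangulations, and the arc complex}, Geom. Funct. Anal. 27 (2017).

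\bibitem[PS]{PS} P. Przytycki and A. Sisto, \emph{A note on acylindrical hyperbolicity of mapping class groups}, arXiv:1502.02176.

\bibitem[R]{R} K. Rafi, \emph{A characterization of short curves of a Teichm\"uller geodesic}, Geom. Topol. 9 (2005).

\bibitem[SS]{SS} R. Sauer and E. Schesler, \emph{Non-uniform exponential growth and the decay of growth rates in growing dimensions}, arXiv:2605.30163.

\bibitem[ST]{ST} Y. Shalom and T. Tao, \emph{A finitary version of Gromov's polynomial growth theorem}, Geom. Funct. Anal. 20 (2010).

\bibitem[Sh]{Sh} Y. Shitov, \emph{An improved bound for the length of matrix algebras}, arXiv:1807.09310.

\bibitem[Si]{Si} V. Sidelnikov, \emph{New bounds for densest packing of spheres in $n$-dimensional Euclidean space}, Math. USSR-Sb. 24 (1974).

\bibitem[T]{T} C.-Y. Tsai, \emph{The asymptotic behavior of least pseudo-Anosov dilatations}, Geom. Topol. 13 (2009).

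\bibitem[WY]{WY} R. Wan and W. Yang, \emph{Uniform exponential growth for groups with proper product actions on hyperbolic spaces}, arXiv:2307.08400.

\bibitem[We]{We} R. Webb, \emph{Combinatorics of tight geodesics and stable lengths}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem[Wh]{Wh} J. P. Whang, \emph{Short words of infinite order}, arXiv:2309.04083.

\end{thebibliography}

\end{document}
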